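\documentclass[12pt, reqno, a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm, enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{blm}{Bergelson--Leibman--McCutcheon}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\intd}{\,\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Rado's and Roth's criteria for powers of polynomials over a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

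\subjclass[2020]{11B30, 11T55, 11P55, 05D10}
\keywords{Arithmetic Ramsey theory, function fields, diagonal equations,
transference principle}

\begin{abstract}
Let $k$ be coprime to $q$. We determine which diagonal equations of degree $k$
are partition regular over $\F_q[t]$, and which are density regular, as soon as
there are $(2+o(1))k\log k$ variables. The coefficients may be arbitrary non-zero
polynomials. The number of variables does not depend on $q$, and the
characteristic is allowed to be smaller than the degree.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Rado \cite{Rad33} proved that a homogeneous linear equation has a monochromatic
solution in every finite colouring of the positive integers exactly when some of
its coefficients add up to zero. The same test is valid over every infinite
integral domain \cite{BDHL94, BK21}, and in particular over the polynomial ring
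$\cO:=\F_q[t]$. Over the integers it also decides diagonal equations of higher
degree with enough variables \cite{CLP21}. We settle the corresponding problem
for $\cO$. Here is a typical case.

\begin{theorem}[A Schur-type theorem for polynomial powers]\label{schur}
Let $k\ge2$ be coprime to $q$, let $m$ be large enough in terms of $k$, and let
$c_1,\dots,c_m\in\cO\setminus\{0\}$. However $\cO\setminus\{0\}$ is finitely
coloured, there are distinct $x,y,z_1,\dots,z_m$ of one colour with
\[
x^k-y^k=c_1z_1^k+\dots+c_mz_m^k .
\]
\end{theorem}

In general we study the equation
\begin{equation}\label{eqn}
c_1x_1^k+\dots+c_sx_s^k=0,\qquad c_1,\dots,c_s\in\cO\setminus\{0\}.
\end{equation}
Let $G_D$ be the additive group of polynomials of degree less than $D$. The
\emph{upper density} of $A\subset\cO$ is $\limsup_{D\to\infty}q^{-D}|A\cap G_D|$.

\begin{definition}[Partition and density regularity]
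A solution to \eqref{eqn} is \emph{non-trivial} if its entries are non-zero and
pairwise distinct. The equation is \emph{partition regular} if every finite
colouring of $\cO\setminus\{0\}$ admits a non-trivial monochromatic solution. It
is \emph{density regular} if every set of positive upper density contains a
non-trivial solution.
\end{definition}

Put
\begin{equation}\label{s0}
s_0(k):=2\bigl\lceil k\log\lceil k\log 4k\rceil\bigr\rceil+8k+2
=2k\bigl(\log k+\log\log k+O(1)\bigr).
\end{equation}

\begin{theorem}[Rado over polynomial powers]\label{rado}
Let $k\ge2$ be coprime to $q$ and let $s\ge s_0(k)$. Then \eqref{eqn} is partition
regular if and only if $\sum_{i\in I}c_i=0$ for some non-empty $I\subset[s]$.
\end{theorem}

Theorem \ref{schur} is a special case. The density problem requires no further
variables.

\begin{theorem}[Roth over polynomial powers]\label{roth}
Let $k\ge2$ be coprime to $q$ and let $s\ge s_0(k)$. Then \eqref{eqn} is density
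regular if and only if $c_1+\dots+c_s=0$.
\end{theorem}

In both theorems necessity is easy. Choose an irreducible $\pi$ dividing none of
the non-zero sums $\sum_{i\in I}c_i$, and colour $\pi^jy$, where $\pi\nmid y$, by
the residue of $y$ modulo $\pi$. In a monochromatic solution, the entries of least
$\pi$-adic valuation have coefficients whose sum is divisible by $\pi$, and
therefore zero. Likewise, the dense set $1+\pi\cO$ contains no solution unless the
full sum vanishes.

\subsection{The hypotheses}
Let $p$ be the characteristic. The assumption $p\nmid k$ cannot be removed. If
$p\mid k$, if $c_1,\dots,c_{s-1}\in\F_p$ and if $c_s=t$, then differentiating
\eqref{eqn} gives $x_s=0$, however large $s$ is and even when $c_1+c_2=0$.

Some lower bound on $s$ is needed too. When $k\ge3$ and $p\nmid k$, the Fermat
curve has positive genus, so the entries of a non-trivial solution to
$x^k+y^k=z^k$ are constant multiples of one another. Colouring by the leading
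coefficient shows that this equation is not partition regular.

\subsection{Previous work}
Lefmann \cite{Lef91} obtained partition regularity for certain diagonal quadrics
over the integers by finding linear families of solutions. Such families do not
account for the general case. For example, if $p>k$ then a line on the hypersurface
of Theorem \ref{schur} through $(1:1:0:\dots:0)$ lies in the tangent hyperplane
$x=y$, and so yields no non-trivial solution. For integer equations whose
coefficients sum to zero, density theorems were proved by Browning and Prendiville
\cite{BP17} for squares in five variables, and by Chow \cite{Cho18} for $k$th
powers in $k^2+1$ variables. The result closest to ours is that of Chow, Lindqvist
and Prendiville \cite{CLP21}, who proved the integer version of Theorem \ref{rado}
with $(1+o(1))k\log k$ variables. Our leading constant is twice theirs.

Over $\cO$, Roth's theorem for linear equations has been studied by Liu and
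Spencer \cite{LS09} and by Bloom \cite{Blo12}, and S\'ark\"ozy's theorem by Green
\cite{Gre17}. Bergelson, Leibman and McCutcheon \cite{BLM05} proved a polynomial
Szemer\'edi theorem. In all of these results the elements of the dense set enter
linearly. We know of no earlier characterisation of regularity for \eqref{eqn}.
For Waring's problem in $\cO$, Kubota \cite{Kub74} treated the case $p>k$. Liu and
Wooley \cite{LW10} dealt with small characteristic, where Weyl differencing breaks
down, and obtained bounds of order $k\log k$ by means of smooth polynomials.

\subsection{Notation}
Write $[s]=\{1,\dots,s\}$. We give $\F_q((1/t))$ the absolute value with
$|x|=q^{\deg x}$ for $x\in\cO$, and identify its quotient by $\cO$ with
$\T=\{\alpha:|\alpha|<1\}$, which carries Haar probability measure. The absolute
value of the fractional part of $\alpha$ is $\|\alpha\|$. Put
$e(\alpha)=\exp(2\pi i\,\mathrm{tr}(a_{-1})/p)$, where $a_{-1}$ is the coefficient
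of $t^{-1}$ in $\alpha$ and $\mathrm{tr}$ is the trace to $\F_p$. Then
\begin{equation}\label{orth}
\int_\T e(\gamma\alpha)\intd\alpha=
\begin{cases}1&\text{if }|\gamma|<1,\\0&\text{otherwise.}\end{cases}
\end{equation}
For $L\ge0$ the ball $|\alpha|<q^{-L}$ has measure $q^{-L}$, and its cosets in $\T$
index the characters of $G_L$. Multiplication by a non-zero polynomial preserves
the measure on $\T$. We set $\hat f(\alpha)=\sum_bf(b)e(\alpha b)$. A \emph{prime}
is a monic irreducible polynomial, denoted by $\pi$ or $\varpi$. From now on
$k\ge2$ and $p\nmid k$.

\section{Methods}\label{methods}

We use the following notion from \cite{CLP21}; see Chapman \cite{Cha20} for its
general role in partition regularity.

\begin{definition}[Homogeneous set]
Let $\cM\subset\cO\setminus\{0\}$ be finite. A set $B\subset\cO$ is
\emph{$\cM$-homogeneous} if it meets $a\cM$ for every non-zero $a\in\cO$.
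\end{definition}

Our variables will be products of a large but bounded number of primes of
comparable degree. Put
\[
v_1=\lceil k\log4k\rceil,\qquad v_2=\lceil k\log v_1\rceil,\qquad u=4k+v_2,
\]
so that $s_0(k)=2u+2$ and $u\ge5k$. Let $R=R(k)$ be a large integer, which is
chosen in Appendix \ref{assembly}.

\begin{definition}[Random product]
A \emph{profile of level $n$} is a tuple of integers $(n_1,\dots,n_R)$ with
$n\le n_i<2n$. Its \emph{total} is $N=n_1+\dots+n_R$. For an integer $w\ge0$ put
\[
V=\prod_{\deg\pi\le w}\pi,\qquad W=V^k,
\]
and let $\cP_i$ be the set of primes of degree $n_i$ congruent to $1$ modulo $W$.
The associated \emph{random product} is $X=\varpi_1\cdots\varpi_R$, where the
$\varpi_i$ are chosen independently and uniformly from the $\cP_i$. We write
\[
F(\alpha)=\E\,e(\alpha X^k).
\]
\end{definition}

The level will always be large in terms of $q$, $k$ and $w$, so the sets $\cP_i$
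are non-empty. Both criteria are consequences of the next statement.

\begin{theorem}[Dense and homogeneous variables]\label{main}
Let $s\ge s_0(k)$, and suppose that $\sum_{i\in I}c_i=0$ with $I\ne\emptyset$. For
every $\delta>0$ and every finite $\cM\subset\cO\setminus\{0\}$ there are $w$ and
$n_0$ with the following property. Let $X$ be the random product attached to $w$
and a profile of level at least $n_0$. If $\PP(X\in A)\ge\delta$ and $B$ is
$\cM$-homogeneous, then \eqref{eqn} has a non-trivial solution with $x_i\in A$ for
$i\in I$ and $x_j\in B$ for $j\notin I$.
\end{theorem}

In \S\ref{colours} we deduce Theorem \ref{rado} by the induction on colours of
\cite{CLP21}. A dense set may avoid our products altogether, but in
\S\ref{dilate} a variance computation of Tur\'an--Kubilius type shows that it
contains a positive proportion of some dilate of them. This gives Theorem
\ref{roth}.

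We prove Theorem \ref{main} in \S\S\ref{varn}--\ref{transfer} using Green's
transference principle \cite{Gre05}. We take from \cite{CLP21} the device of making
$W$ a $k$th power, and the way in which a polynomial Szemer\'edi theorem is
combined with homogeneity and Varnavides averaging \cite{Var59}. The analytic input
is as follows.

\begin{proposition}[Sharp moment and Fourier decay]\label{pseudo}
There is $K=K(q,k)$ such that, for every $w\ge0$ and every profile whose level is
large enough in terms of $q$, $k$ and $w$, we have
\begin{enumerate}[\upshape(i)]
\item $\int_\T|F(\alpha)|^{2u}\intd\alpha\le K|W|q^{-kN}$;
\item $|F(\alpha/W)|\le3kq^{-w/2}$ for all $\alpha\in\T$ with
$|\alpha|\ge|W|q^{-kN}$.
\end{enumerate}
\end{proposition}

It is essential that $K$ does not depend on $w$. The proof occupies the
appendices. It uses the $p$-adic iteration of Karatsuba \cite{Kar85} and Vaughan
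\cite{Vau89} and Vinogradov's bilinear method, both of which were brought to $\cO$
by Liu and Wooley \cite{LW10}, together with Weil's Riemann hypothesis. No
differencing takes place, which is why the size of $p$ plays no part.

\section{Open problems}

\subsection{Fewer variables}
We have not optimised \eqref{s0}, and it is certainly wasteful for small $k$. It
would be interesting to reach $2k+1$ variables for every $q$. Our argument says
nothing about the Pythagorean equation $x^2+y^2=z^2$ over $\F_q[t]$ with $q$ odd.

\subsection{Inseparable degrees}
If $k=p^ek_0$ with $p\nmid k_0$, write $c_i=\sum_{j<p^e}c_{ij}^{p^e}t^j$. Then
\eqref{eqn} is equivalent to the system $\sum_ic_{ij}x_i^{k_0}=0$, where
$0\le j<p^e$. A criterion in this case would therefore have to treat systems of
diagonal equations, including degenerate ones.

\section{Induction on colours}\label{colours}

\begin{proof}[Proof of Theorem \ref{rado} given Theorem \ref{main}]
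Assume that $\sum_{i\in I}c_i=0$ with $I\neq\emptyset$. We show by induction on $r$
that there is a finite set $\cM_r\subset\cO\setminus\{0\}$, every $r$-colouring of
which admits a non-trivial monochromatic solution. For $r=0$ this holds vacuously
with $\cM_0=\{1\}$.

Let $r\ge1$, and suppose that some $r$-col\-our\-ing of $\cO\setminus\{0\}$ admits
no such solution. If a colour were absent from a dilate $a\cM_{r-1}$, then colouring
$x$ by the colour of $ax$ would give an $(r-1)$-colouring of $\cM_{r-1}$.
Multiplying a monochromatic solution by $a$ would then give a contradiction. So
every colour class is $\cM_{r-1}$-homogeneous.

Apply Theorem \ref{main} with $\delta=1/r$ and $\cM=\cM_{r-1}$. Some class $C$ has
$\PP(X\in C)\ge1/r$, and taking $A=B=C$ yields a solution after all. Thus every
$r$-colouring of $\cO\setminus\{0\}$ admits a solution, and compactness provides
the finite set $\cM_r$.
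\end{proof}

\section{Locating a dense dilate}\label{dilate}

\begin{lemma}[Dense sets capture random products]\label{TK}
Let $A\subset\cO$ have upper density greater than $2\delta$. For any $w$ and $n_0$
there are a profile of level at least $n_0$ and a non-zero $m\in\cO$ such that
$\PP(mX\in A)\ge\delta$.
\end{lemma}

\begin{proof}
We may assume that $0\notin A$ and that $n_0$ is large. Let $\mathcal Q_n$ be the
set of primes congruent to $1$ modulo $W$ with degree in $[n,2n)$. Let
$\omega_n(b)$ count the tuples in $\mathcal Q_n^R$ whose product divides $b$, and put
\[
\omega=\sum_{0\le j<T}\omega_{2^jn_0}.
\]
Choose $b$ uniformly from $G_D$. If $D$ is large in terms of $T$ and $n_0$, then
$b$ is uniform modulo the product of the $R$th powers of all the primes involved,
so the $T$ summands are independent. By \eqref{pnt},
\[
\E\,\omega_n(b)=\Bigl(\sum_{\varpi\in\mathcal Q_n}|\varpi|^{-1}\Bigr)^R
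\gg_{q,k,w}1.
\]
The number $\Omega$ of elements of $\mathcal Q_n$ dividing $b$ is a sum of
independent indicators with total mean at most $1$. As $\omega_n\le\Omega^R$, we
have $\E\,\omega_n^2\ll_R1$. Hence
$\operatorname{Var}\omega\le\delta^2(\E\,\omega)^2$ once $T$ is large. Fix such a
$T$, and take a large $D$ with $\PP(b\in A)\ge2\delta$. By Cauchy--Schwarz,
\[
\E\,\omega(b)1_A(b)\ge\delta\,\E\,\omega(b).
\]

Now expand $\omega$ and group the tuples according to their profile. If $x$ has
degree $N$, then $x\mid b$ with probability $q^{-N}$, and in that event $b/x$ is
uniform in $G_{D-N}$. So $\E(\omega1_A)/\E\,\omega$ is a weighted average of the
numbers $\PP(mX\in A)$, taken over profiles and over $m\in G_{D-N}$. One of these
is at least $\delta$, and the corresponding $m$ is non-zero because $0\notin A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{roth} given Theorem \ref{main}]
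Suppose that the coefficients sum to zero and that $A$ has upper density greater
than $2\delta$. Take $w$ and $n_0$ from Theorem \ref{main} with $I=[s]$ and
$\cM=\{1\}$, and then take a profile and $m$ from Lemma \ref{TK}. The set
$\{x:mx\in A\}$ contains a non-trivial solution. Multiply it by $m$.
\end{proof}

\section{Varnavides averaging with homogeneous sets}\label{varn}

For the proof of Theorem \ref{main} we relabel so that $I=[r]$. Note that $r\ge2$.
In this section we count solutions to the equation in which the first $r$ variables
appear linearly. We need the following case of the polynomial Szemer\'edi theorem
for modules over countable integral domains \cite{BLM05}.

\begin{blm}
If $\cF\subset\cO^d$ is finite and $E\subset\cO^d$ has positive upper density along
the groups $G_M^d$, then $b+\rho^k\cF\subset E$ for some $b\in\cO^d$ and some
non-zero $\rho\in\cO$.
\end{blm}

It follows that for each $\delta>0$ there is an $M$ such that every subset of
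$G_M^d$ of density at least $\delta$ contains such a configuration. Otherwise,
translate a counterexample in $G_M^d$ by a uniformly random element of that group,
and pass to a weak limit as $M\to\infty$. This gives a stationary random set that
contains $0$ with probability at least $\delta$ and almost surely contains no
configuration. By the reverse Fatou lemma it has positive upper density with
positive probability, contradicting the theorem.

\begin{lemma}[The partially linear count]\label{count}
For every $\delta>0$ and every finite $\cM\subset\cO\setminus\{0\}$ there are $M$
and $\kappa>0$, depending also on $q$, $k$ and the $c_i$, such that the following
holds. Let $L\ge M$, let $A\subset G_L$ have density at least $\delta$, and let $B$
be $\cM$-homogeneous. Let $Y_j$ $(r<j\le s)$ be random non-zero polynomials with
$Y_j^k\in G_{L-M}$. Then there are non-zero $m_j\in\cO$ for which
\begin{multline*}
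\E\Bigl[\prod_{j>r}1_B(m_jY_j)\cdot
\#\Bigl\{a\in A^r:\sum_{i\le r}c_ia_i+\sum_{j>r}c_j(m_jY_j)^k=0\Bigr\}\Bigr]\\
\ge\kappa q^{L(r-1)}.
\end{multline*}
\end{lemma}

\begin{proof}
Index the standard basis of $\cO^{s-1}$ as $\mathbf e_2,\dots,\mathbf e_s$. Let
$\cF$ consist of $0$, the vectors $c_1\mathbf e_i$ for $2\le i\le r$, and the
vectors
\[
-\sum_{2\le i\le r}c_i\mathbf e_i-c_1^{k-1}\sum_{j>r}c_j\mu_j^k\mathbf e_j
\qquad(\mu_j\in\cM).
\]
Take $M$ as above, for the density $\delta/2$.

Choose $h_1\in G_L$ and $h_2,\dots,h_r\in G_{L-M}$ uniformly, independently of each
other and of the $Y_j$. Put $h_j=Y_j^k$ for $j>r$. For every $b\in G_M^{s-1}$ the
polynomial
\[
\phi(b)=h_1+\sum_{i\ge2}b_ih_i
\]
is uniform in $G_L$. So, with probability at least $\delta/2$, the set
$\{b\in G_M^{s-1}:\phi(b)\in A\}$ has density at least $\delta/2$, and hence
contains some $b+\rho^k\cF$ with $\rho\ne0$. Since $0$ and $c_1\mathbf e_2$ lie in
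$\cF$, we have $b\in G_M^{s-1}$ and $\rho\in G_M$. By homogeneity there are
$\mu_j\in\cM$ with $c_1\rho\mu_jY_j\in B$. There are boundedly many possibilities
for $(b,\rho,(\mu_j))$, so one of them has all these properties with probability at
least some constant $\kappa'>0$. Fix it, and set $m_j=c_1\rho\mu_j$.

On this event $m_jY_j\in B$ for all $j>r$, and $A$ contains
\begin{align*}
a_1&=\phi(b)-\rho^k\sum_{2\le i\le r}c_ih_i
      -c_1^{k-1}\rho^k\sum_{j>r}c_j\mu_j^kY_j^k,\\
a_i&=\phi(b)+c_1\rho^kh_i\qquad(2\le i\le r).
\end{align*}
As $c_1+\dots+c_r=0$, these solve the equation in the statement. Given the $Y_j$,
the tuple $(\phi(b),h_2,\dots,h_r)$ is uniform in $G_L\times G_{L-M}^{r-1}$. So
$(a_2,\dots,a_r)$ takes any particular value with conditional probability at most
$q^{-(L-M)(r-1)}$. The lemma follows with $\kappa=\kappa'q^{-M(r-1)}$.
\end{proof}

\section{The $W$-trick and transference}\label{transfer}

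\begin{lemma}[Dense model]\label{model}
Let $\eps>0$, and let $\nu$ be a probability measure on $G_L$ with
$\int_\T|\hat\nu|^{2u}\le Kq^{-L}$. Suppose that
\[
|\hat\nu(\alpha)|\le p^{-K\eps^{-2u}}\qquad(\alpha\in\T,\ |\alpha|\ge q^{-L}).
\]
If $0\le f\le\nu$, then there is $g:G_L\to[0,2q^{-L}]$ with $\sum g=\sum f$ such
that $|\hat g|\le|\hat f|$ and $|\hat f-\hat g|\le\eps$ everywhere.
\end{lemma}

\begin{proof}
Even moments count solutions to an equation, so
$\int|\hat f|^{2u}\le\int|\hat\nu|^{2u}$. Hence $|\hat f|>\eps$ at no more than
$K\eps^{-2u}$ characters of $G_L$. These generate a group $\Gamma$ of order at most
$p^{K\eps^{-2u}}$. Let $\mu$ be the uniform probability measure on its annihilator,
and put $g=f*\mu$. Then $\hat g=\hat f1_\Gamma$, and Fourier inversion gives
\[
0\le g\le\nu*\mu\le q^{-L}\sum_{\xi\in\Gamma}|\hat\nu(\xi)|\le2q^{-L}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
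Take $M$ and $\kappa$ from Lemma \ref{count}, for $\cM$ and the density $\delta/4$.
Put
\[
\kappa_1=(\delta/2)^r\kappa,\qquad K_1=Kq^{M+k},\qquad
\eps=\frac{\kappa_1}{2sK_1}.
\]
Choose $w$ with $3kq^{-w/2}\le p^{-K\eps^{-2u}}$, and let the level be large.

Set $L=kN-\deg W$ and fix a possible value $x_0$ of $X$. Both $X$ and $x_0$ are
monic of degree $N$ and congruent to $1$ modulo $W$, so $(X^k-x_0^k)/W\in G_L$. Let
$\nu$ be the law of this polynomial, and put
\[
f(b)=\PP\bigl((X^k-x_0^k)/W=b,\ X\in A\bigr).
\]
We have $|\hat\nu(\alpha)|=|F(\alpha/W)|$. Also
$\int|\hat\nu|^{2u}=\int|F|^{2u}$, since each is the probability that two sums of
$u$ independent copies of $X^k$ agree. By Proposition \ref{pseudo} we may apply
Lemma \ref{model} and obtain $g$. As $\sum g\ge\delta$ and $g\le2q^{-L}$, the set
\[
A'=\{b\in G_L:g(b)\ge\tfrac12\delta q^{-L}\}
\]
has density at least $\delta/4$.

Let $N'$ be the largest integer with $kN'<L-M$. It is the total of a profile of
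level $\lfloor N'/R\rfloor$. Let $Y_j$ $(r<j\le s)$ be independent random products
with this profile and with $w=0$. The set $B'=\{y:Vy\in B\}$ is $\cM$-homogeneous,
so Lemma \ref{count} applies to $A'$ and $B'$. With the resulting $m_j$, define
\[
\eta_j(b)=\PP\bigl((m_jY_j)^k=b,\ Vm_jY_j\in B\bigr),
\]
and for $\psi\in\{f,g\}$ define the counting operator
\begin{align*}
T(\psi)&=q^L\sum_{c_1b_1+\dots+c_sb_s=0}\ \prod_{i\le r}\psi(b_i)
\prod_{j>r}\eta_j(b_j)\\
&=q^L\int_\T\prod_{i\le r}\hat\psi(c_i\alpha)
\prod_{j>r}\hat\eta_j(c_j\alpha)\intd\alpha.
\end{align*}
Lemma \ref{count} gives $T(g)\ge\kappa_1$.

Each of $\hat f$, $\hat g$ and $\hat\eta_j$ is bounded by $1$ and has $2u$th moment
at most $K_1q^{-L}$. For $\hat\eta_j$ this follows from Proposition
\ref{pseudo}(i) with $w=0$, since $kN'\ge L-M-k$. Replace the factors $\hat g$ by
$\hat f$ one at a time, using H\"older's inequality on the other $s-1\ge2u$
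factors. We obtain $|T(f)-T(g)|\le s\eps K_1$, and so $T(f)\ge\kappa_1/2$.

Now take independent $Z_1,\dots,Z_s$, where $Z_i$ is a copy of $X$ for $i\le r$ and
$Z_j=Vm_jY_j$ for $j>r$. Recall that $W=V^k$ and $c_1+\dots+c_r=0$. It follows that
$q^{-L}T(f)$ is the probability that $(Z_1,\dots,Z_s)$ solves \eqref{eqn} and lies
in $A^r\times B^{s-r}$.

All the $Z_i$ are non-zero, so it remains to discard solutions with $Z_i=Z_j$ for
some $i\ne j$. By \eqref{pointmass} we have $\PP(Z_i=Z_j)=o(1)$ as the level tends
to infinity. Given $Z_i$ and $Z_j$, the equation holds with probability at most
\[
\int_\T\prod_{l\ne i,j}\bigl|\E\,e(\alpha c_lZ_l^k)\bigr|\intd\alpha\le K_1q^{-L},
\]
because $s-2\ge2u$. These solutions therefore have total probability $o(q^{-L})$,
which is less than $\frac12\kappa_1q^{-L}$ at large levels.
\end{proof}

\appendix

\section{Results on irreducible polynomials}

Throughout the appendices $q$, $k$, $R$ and $w$ are fixed and the level $n$ tends to
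infinity. Implied constants may depend on these parameters, and on the order of any
moment under consideration. The one exception is that the constant in $O_k(\cdot)$
depends on $k$ alone. We write $P\lesssim Q$ if $P\ll_\eps q^{\eps n}Q$ for every
$\eps>0$.

For $\ell\ge0$ let $U_\ell$ be the finite $p$-group $(1+\T)/(1+t^{-\ell}\T)$. A
monic polynomial $y$ coprime to $g$ determines the element $(y,t^{-\deg y}y)$ of
$(\cO/g)^\times\times U_\ell$. If $\chi$ is a non-trivial character of this group,
then Weil's theorem gives
\begin{equation}\label{weil}
\sum_{\deg\varpi=m,\ \varpi\nmid g}\chi(\varpi)\ll(\deg g+\ell+1)q^{m/2}
\end{equation}
with an absolute constant; see Hayes \cite{Hay65} and Rhin \cite{Rhi72}. Together
with the prime polynomial theorem, this implies that
\begin{equation}\label{pnt}
|\cP_i|\asymp q^{n_i}/n_i.
\end{equation}
For $J\subset[R]$ put
\[
X_J=\prod_{i\in J}\varpi_i,\qquad N_J=\sum_{i\in J}n_i,\qquad
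F_J(\alpha)=\E\,e(\alpha X_J^k).
\]
By unique factorisation and \eqref{pnt},
\begin{equation}\label{pointmass}
\max_x\PP(X_J=x)\lesssim q^{-N_J}.
\end{equation}

Since $p\nmid k$, Hensel's lemma shows that a unit modulo $g$ has at most
$k^{\omega(g)}$ $k$th roots, where $\omega(g)$ is the number of primes dividing
$g$. If $\deg g\ll n$, then $k^{\omega(g)}\lesssim1$ by the divisor bound.

We shall twice use the following procedure, which we call \emph{splitting $X_J$ at
$g$}. Suppose that $\deg g\ll n$, so that $g$ has $O(1)$ prime factors of degree at
least $n$. Condition on the set $D=\{i\in J:\varpi_i\mid g\}$ and on the values
$(\varpi_i)_{i\in D}$, and write $d=X_D$. There are $O(1)$ outcomes, and each has
probability $\lesssim|d|^{-1}$. Given an outcome, the remaining $\varpi_i$ are
independent and uniform on the sets $\cP_i$ with $O(1)$ elements removed. Thus
$X_J=dy$, where $y$ is coprime to $g$ and takes each value with conditional
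probability $\lesssim|d|q^{-N_J}$.

\section{A mean value estimate}

Put
\[
\Delta_v=k(1-1/k)^v,\qquad\lambda_v=k-\Delta_v,\qquad
I_v(J)=\int_\T|F_J(\alpha)|^{2v}\intd\alpha.
\]
Then $\lambda_0=0$ and $\lambda_v=1+(1-1/k)\lambda_{v-1}$, so
$\lambda_v\le\min(v,k)$.

\begin{lemma}\label{mean}
For all $v\ge0$ and $J\subset[R]$ we have $I_v(J)\lesssim q^{-\lambda_vN_J+2kvn}$.
\end{lemma}

\begin{proof}
We induct on $v$ and then on $|J|$, the cases $v=0$ and $J=\emptyset$ being
trivial. Choose $J'\subset J$ with $N_J/k\le N_{J'}\le N_J/k+2n$, and put
$H=F_{J\setminus J'}$. If $m$ has the law of $X_{J'}$, then
\begin{equation}\label{peel}
F_J(\alpha)=\E_mH(m^k\alpha).
\end{equation}

For each value of $m$, let $F^{(m)}$ be the contribution to $F_J$ from the event
that $X_J$ is coprime to $m$. Put
\[
\Phi(\alpha)=\max\Bigl(\prod_{i\in D}|\cP_i|^{-1}\Bigr)
\bigl|F_{J\setminus D}(d^k\alpha)\bigr|,
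\]
where the maximum is over non-empty $D\subset J$ and all possible values $d$ of
$X_D$. As $m$ has at most $R$ prime factors, inclusion--exclusion shows that
$|F_J-F^{(m)}|\le C\Phi$ for a constant $C$ independent of $m$. So at each $\alpha$,
either $|F_J|\le2C\Phi$, or $|F_J|\le2|F^{(m)}|$ for every $m$. By \eqref{peel} and
Jensen's inequality,
\begin{equation}\label{twoterms}
|F_J(\alpha)|^{2v}\ll\Phi(\alpha)^{2v}
+\E_m|F^{(m)}(\alpha)|^2|H(m^k\alpha)|^{2v-2}.
\end{equation}

Bounding the maximum by a sum gives
\[
\int_\T\Phi^{2v}\lesssim\sum_{\emptyset\ne D\subset J}
q^{(1-2v)N_D}I_v(J\setminus D).
\]
This is acceptable by induction, since $2v-1\ge\lambda_v$.

For the second term in \eqref{twoterms}, fix $m$. The values of $X_J$ are monic of
degree $N_J\le\deg m^k$, so they are distinct modulo $m^k$. Those coprime to $m$ can
therefore be divided into at most $k^R$ classes, on each of which
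$x\mapsto x^k\bmod m^k$ is injective. By Cauchy--Schwarz it suffices to treat the
part of $F^{(m)}$ coming from one class. By orthogonality, the resulting integral
counts, with weights, the solutions to
\[
x^k-x'^k=m^k\sum_{j<v}(y_j^k-y_j'^k)
\]
in which $x$ and $x'$ lie in that class. This forces $x=x'$. By \eqref{pointmass}
and induction, the integral is
\[
\lesssim q^{-N_J}I_{v-1}(J\setminus J')
\lesssim q^{-N_J-\lambda_{v-1}((1-1/k)N_J-2n)+2k(v-1)n}
\le q^{-\lambda_vN_J+2kvn}.\qedhere
\]
\end{proof}

\section{Pointwise bounds for the exponential sum}

Define the \emph{height} $h$ of $\alpha\in\T$ by
\[
q^h=\min_{g\text{ monic}}\max\bigl(|g|,\,q^{kN}\|g\alpha\|\bigr).
\]
Dirichlet's theorem gives $0\le h\le kN/2$. Summing over $g$, we see that
\begin{equation}\label{measure}
\mathrm{meas}\{\alpha\in\T:\alpha\text{ has height at most }h\}\ll q^{2h-kN}.
\end{equation}
With a minimising $g$, write $\alpha=a/g+\beta$, where $a\in\cO$ and
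$|g\beta|=\|g\alpha\|$. Then $a$ and $g$ are coprime, and
\begin{equation}\label{height}
q^h=|g|\max(1,q^{kN}|\beta|).
\end{equation}

\begin{lemma}[Bilinear estimate]\label{bilinear}
If $v\ge k$ and $\alpha$ has height $h$, then
\[
|F(\alpha)|^{2v}\lesssim q^{\Delta_vh/k+(2kv+2k+2)n}\bigl(q^{-h}+q^{-N/2}\bigr).
\]
\end{lemma}

\begin{proof}
Partition $[R]$ as $J\cup Z$ with $h/k<N_Z\le h/k+2n$. Then $N_J\ge N/2-2n$, and
$F(\alpha)=\E F_Z(\alpha X_J^k)$. The function $F_Z$ is constant on cosets of the
ball $|\theta|<q^{-kN_Z-1}$. Split $X_J$ at $g$. Given an outcome $d$, we bound the
probability that $\alpha X_J^k$ lies in a specified coset.

Suppose that $x=dy$ and $x'=dy'$ give the same coset. By \eqref{height} and the
inequality $kN_Z>h$, both $\|\alpha(x^k-x'^k)\|$ and $|\beta(x^k-x'^k)|$ are less
than $|g|^{-1}$. Hence
\[
g\mid x^k-x'^k,\qquad|\beta(x^k-x'^k)|<q^{-kN_Z}.
\]
Since $x$ and $x'$ are monic of degree $N_J$ and $p\nmid k$, we have
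$|x-x'|<q^{N_J}$ and $|x^k-x'^k|=|x-x'|q^{(k-1)N_J}$. With \eqref{height}, this
gives
\[
|y-y'|<q^{N_J-h}|g|/|d|.
\]
Moreover $y^k\equiv y'^k$ modulo $g/(g,d^k)$, and $y,y'$ are coprime to $g$. So for
given $y$ there are $\lesssim1+q^{N_J-h}|d|^{k-1}$ choices of $y'$. The conditional
probability of a coset is therefore $\lesssim|d|^k(q^{-N_J}+q^{-h})$, and so
\[
\E\bigl[|F_Z(\alpha X_J^k)|^{2v}\bigm|d\bigr]
\lesssim|d|^k(q^{-N_J}+q^{-h})\,q^{kN_Z}I_v(Z).
\]
Take $2v$th roots, multiply by the probability of the outcome, and sum. As
$|d|^{k/(2v)-1}\le1$, we obtain
\[
|F(\alpha)|^{2v}\lesssim(q^{-N_J}+q^{-h})\,q^{kN_Z}I_v(Z).
\]
Now apply Lemma \ref{mean} and the bounds for $N_J$ and $N_Z$.
\end{proof}

For coprime $a$ and $g$, let $S(a/g)$ be the average of $e(ax^k/g)$ over those
$x\in(\cO/gW)^\times$ with $x\equiv1\bmod W$.

\begin{lemma}[Complete sums]\label{complete}
We have $S(a/g)=0$ unless $g=g_0g_1$, where $g_0\mid W$ and $g_1$ is squarefree and
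coprime to $W$. In that case
\[
|S(a/g)|\le\prod_{\pi\mid g_1}\min\bigl(1,2k|\pi|^{-1/2}\bigr).
\]
In particular $S(a/g)\ll|g|^{-1/(2k)}$.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem, $S(a/g)$ is a product of local averages, one for
each $\pi^j\,\|\,g$. Let $\pi^i\,\|\,W$ and $i'=\max(i,1)$. The $k$th power map
permutes the units congruent to $1$ modulo $\pi^{i'}$. Averaging over this subgroup
shows that the local factor vanishes if $j>i'$. If $\pi\nmid W$ and $j=1$, then the
bound for Gauss sums in the field $\cO/\pi$ shows that the factor is at most
\[
\frac{(k-1)|\pi|^{1/2}+1}{|\pi|-1}\le2k|\pi|^{-1/2}
\]
in absolute value. The last assertion follows because $W$ is fixed.
\end{proof}

\begin{lemma}[Major arcs]\label{major}
Suppose that $\alpha$ has height $h\le N/8$. Then
\begin{equation}\label{prune}
|F(\alpha)|\lesssim q^{-h/(2k)}.
\end{equation}
If in addition $h<n$, then
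\begin{equation}\label{sharp}
|F(\alpha)|\le|S(a/g)|\,1_{|\beta|<q^{-kN}}+O(q^{-N/4}).
\end{equation}
\end{lemma}

\begin{proof}
Split $X$ at $g$, writing $X=dy$. By \eqref{height}, the value of
$e(\alpha d^ky^k)$ depends only on $d$ and on the image of $y$ in
\[
\cG=\{x\in(\cO/gW)^\times:x\equiv1\bmod W\}\times U_{h+1},
\]
a group of order $O(q^{2h})$.

Let $\chi$ be a non-trivial character of $\cG$, and extend it to
$(\cO/gW)^\times\times U_{h+1}$. Its products with the characters modulo $W$ are
all non-trivial. So, by \eqref{weil} and \eqref{pnt}, each remaining factor
$\varpi_i$ has $\E[\chi(\varpi_i)\mid d]\lesssim q^{-n_i/2}$. By independence,
\[
\E[\chi(y)\mid d]\lesssim|d|^{1/2}q^{-N/2}.
\]
By Parseval's identity and Cauchy--Schwarz, the conditional law of $y$ in $\cG$ is
within $\lesssim|d|^{1/2}q^{h-N/2}$ of the uniform law in total variation. After
summing over outcomes, these errors contribute $O(q^{-N/4})$ to $F(\alpha)$.

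Under the uniform law the average of $e(\alpha d^ky^k)$ factorises. The first
factor is $S(ad^k/g)$, where the fraction is put in lowest terms. The $k$th power
map permutes $U_{h+1}$, so the second factor is
$\int_\T e(\gamma(1+\theta))\intd\theta$ for some $\gamma$ with
$|\gamma|=q^{kN}|\beta|$. By \eqref{orth} it vanishes unless $|\beta|<q^{-kN}$, in
which case $|g|=q^h$. Lemma \ref{complete} then gives
\[
S(ad^k/g)\ll(|g|/|d|^k)^{-1/(2k)}\le|d|q^{-h/(2k)}.
\]
Summing over outcomes proves \eqref{prune}. If $h<n$, then no $\varpi_i$ can divide
$g$, so $d=1$ and we obtain \eqref{sharp}.
\end{proof}

\section{The sharp moment and Fourier decay}\label{assembly}

\begin{proof}[Proof of Proposition \ref{pseudo}]
We choose $C=C(k)$ large, and then $R\ge8C$ large in terms of $k$. Recall that
$N\ge Rn$. We divide $\T$ into four parts according to the height.

\smallskip\noindent\textbf{The range $h>N/2$.}
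We have $\Delta_{v_1}\le1/4$ and $h\le kN/2$, so Lemma \ref{bilinear} gives
\[
|F(\alpha)|^{2v_1}\le q^{-3N/8+O_k(n)}.
\]
Also $\Delta_{v_2}\le k/v_1$ and $2u=8k+2v_2$. By Lemma \ref{mean}, this range
contributes to $\int|F|^{2u}$ at most
\[
q^{-3kN/(2v_1)+O_k(n)}I_{v_2}([R])\le q^{-kN-kN/(2v_1)+O_k(n)}.
\]
When $R$ is large this is $o(q^{-kN})$, and $F=o(1)$ throughout the range.

\smallskip\noindent\textbf{The range $Cn<h\le N/2$.}
As $\Delta_k\le k/2$, Lemma \ref{bilinear} with $v=k$ gives
$|F(\alpha)|^{2k}\le q^{-h/2+O_k(n)}$. Since $u\ge5k$ and $|F|\le1$, it follows from
\eqref{measure} that the contribution is at most
\[
\sum_{h>Cn}q^{2h-kN}q^{-5h/2+O_k(n)}.
\]
When $C$ is large this is $o(q^{-kN})$, and again $F=o(1)$.

\smallskip\noindent\textbf{The range $n\le h\le Cn$.}
Here $h\le N/8$, so \eqref{prune} gives $F=o(1)$ and $|F|^{2u}\lesssim q^{-5h}$. By
\eqref{measure} the contribution is $o(q^{-kN})$.

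\smallskip\noindent\textbf{The range $h<n$.}
By \eqref{measure}, the error term in \eqref{sharp} contributes $o(q^{-kN})$. There
are exactly $|W|$ elements of $\T$ that are fractions with denominator dividing
$W$. So, by Lemma \ref{complete}, the main term contributes at most
\[
4^uq^{-kN}\sum_{a/g\in\T}|S(a/g)|^{2u}
\le4^uq^{-kN}|W|\prod_\pi\bigl(1+(2k)^{2u}|\pi|^{1-u}\bigr).
\]
The product converges and does not depend on $w$. This proves (i).

\smallskip
For (ii), let $\alpha\in\T$ satisfy $|\alpha|\ge|W|q^{-kN}$. We have just seen that
$F(\alpha/W)=o(1)$, unless $\alpha/W=a/g+\beta$ has height less than $n$, with
$|\beta|<q^{-kN}$ and $S(a/g)\ne0$. In that case $g\nmid W$, since otherwise
$|\alpha|=|W\beta|<|W|q^{-kN}$. By Lemma \ref{complete}, some prime factor of $g$
does not divide $W$, and so has degree greater than $w$. Therefore
$|S(a/g)|\le2kq^{-w/2}$, and \eqref{sharp} completes the proof.
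\end{proof}

\end{document}
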